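# A local Lima Bean Law, uniform in the number of steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=(I+A_1)\cdots(I+A_k)$ be an $N\times N$ matrix random walk with independent bi-unitarily invariant steps. In the diffusive scaling we show that $\log|\det(B-z)|$ is within $O(\log^2N)$, in $L^1$, of its free counterpart, uniformly in $z\neq0$ and in $k$. This gives a local law down to the scale $N^{-1/2}\log N$, for the walk and for Brownian motion on $\mathrm{GL}(N,\mathbb C)$. It also gives the Lima Bean Law when $N,k\to\infty$ at arbitrary relative rates, under a second moment condition. For fixed $k$ we obtain an error $O(\log N)$ with no assumption on the steps.

## 1. Introduction

Let $T_1,\dots,T_k$ be deterministic positive semidefinite $N\times N$ matrices, and let $U_j,V_j$ be independent Haar unitary matrices. With $\operatorname{tr}=\frac1N\operatorname{Tr}$, put
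$$A_j=U_jT_jV_j,\qquad B_j=(I+A_1)\cdots(I+A_j),\qquad B=B_k,\qquad \tau_j=\operatorname{tr}T_j^2 .$$
Every walk with independent bi-invariant steps has this form after conditioning on the singular values.

The *free walk* $b$ lives in a tracial von Neumann algebra $(\mathcal A,\varphi)\supset(M_N,\operatorname{tr})$. It is obtained by replacing $U_j,V_j$ with Haar unitaries that are free from each other and from $M_N$. Its steps are free $R$-diagonal elements. We write $\Delta(x)=\exp\varphi(\log|x|)$ for the Fuglede–Kadison determinant and $\mu_x=\frac1{2\pi}\nabla_z^2\log\Delta(x-z)$ for the Brown measure. For a matrix, $\mu_x$ is the empirical eigenvalue distribution.

Finally, $B(t)$ is standard Brownian motion on $\mathrm{GL}(N,\mathbb C)$ and $b(t)$ is free multiplicative Brownian motion, normalized as in [1]. We always take $b(t)$ free from the initial condition.

### Previous results

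Driver, Hall, Ho, Kemp, Nemish, Nikitopoulos and Parraud [1] proved that, for fixed $k$, $\mu_B$ converges to the Brown measure of the limiting free walk. They assume:

- bounded steps;
- a polynomial lower bound on the least singular values;
- a polynomial rate of convergence of the singular value laws;
- either a density condition, or that the steps are polynomials in GUE or Haar matrices.

They then proved that these Brown measures converge to $\mu_{b(t)}$, the Lima Bean Law, as $k\to\infty$. This is an iterated limit, with no rate.

Brailovskaya, Cook, Kemp and Parraud [2] later proved almost sure convergence of $\mu_{B(t)}$, also for general initial conditions and for elliptic Brownian motions. Convergence to the Brown measure is now known for any fixed polynomial in Ginibre or GUE matrices, and for some non-Gaussian analogues, by Han [3] and by Collins, Kitagawa, Miyagawa, Yuan and Zhong [4]. These are all macroscopic results.

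For one step the model is that of the single ring theorem [5]. There, local laws on the optimal scale in the bulk are due to Bao, Erdős and Schnelli [6] and to Ho and Zhong [7], who also removed the regularity assumption of [5]. I know of no local law for the walk with $k\ge2$ or for $B(t)$, and of no result on the joint limit for general steps.

### New results

Throughout, $L=\log(N+1)$. The constant $C$ is absolute, and $C_K$ depends only on $K\geq1$. The diffusive scaling is the condition
$$\text{there is }\omega\in(0,K/k]\text{ such that }\ \omega/K\le\tau_j\le\|T_j\|^2\le\omega\ \text{ for all }j. \tag{$H_K$}$$
It holds for $T_j=\sqrt{t/k}\,\Sigma_j$ with $\operatorname{tr}\Sigma_j^2=1$ and $\|\Sigma_j\|$ bounded. It passes to subfamilies of steps, and it allows singular steps.

**Theorem 1.** Let $N,k\ge1$ and $X,Y\in M_N$, with $X$ invertible. If $\Delta(X+Yb)=0$, then $\det(X+YB)=0$ almost surely. Otherwise
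$$\mathbb E\,\Big|\log|\det(X+YB)|-N\log\Delta(X+Yb)\Big|\le\mathcal E,$$
where $\mathcal E=CkL$ for arbitrary steps, and $\mathcal E=C_KL^2$ under $(H_K)$.

**Corollary 2 (local law).** Let $Y\in M_N$, and let $z_1,\dots,z_N$ be the eigenvalues of $YB$. For every $f\in C_c^2(\mathbb C)$,
$$\mathbb E\,\Big|\sum_if(z_i)-N\int f\,d\mu_{Yb}\Big|\le\mathcal E\,\|\nabla^2f\|_{L^1}.$$
The same holds for $YB(t)$ and $Yb(t)$, with $\mathcal E=C_tL^2$.

For $f=F((\cdot-z_0)/r)$ the right side does not depend on $z_0$ or $r$. So the estimate holds at every scale and every point, including edges and the collision point of the lima bean. Where the density is of order one, it determines the eigenvalue statistic for all $r\gg N^{-1/2}\log N$. This scale is optimal up to the logarithm.

**Theorem 3.** Let $Y_N$ be deterministic, uniformly bounded, and convergent in $*$-distribution to $y$.

(a) *Fixed $k$.* Suppose the $T_j$ are uniformly bounded and their spectral laws converge to $\nu_j$, not all equal to $\delta_0$. Then $\mu_{Y_NB}\to\mu_{y(1+\mathfrak a_1)\cdots(1+\mathfrak a_k)}$ weakly in probability. Here $y,\mathfrak a_1,\dots,\mathfrak a_k$ are free, and $\mathfrak a_j$ is $R$-diagonal with $|\mathfrak a_j|\sim\nu_j$.

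(b) *Joint limit.* Let $k=k(N)\to\infty$ at any rate. Let $Z_1,\dots,Z_k$ be i.i.d. bi-invariant $N\times N$ matrices with mean singular value law $\bar\nu_N$. Suppose that $\int x^2d\bar\nu_N\to1$ and that $x^2$ is uniformly integrable under $(\bar\nu_N)$. Then, for $t>0$, the eigenvalue distribution of $Y_N\prod_{j=1}^k(I+\sqrt{t/k}\,Z_j)$ converges weakly in probability to $\mu_{yb(t)}$.

Part (a) removes all the hypotheses of [1] listed above except boundedness. I do not prove almost sure convergence, treat the elliptic processes of [2], or claim that the power of $L$ is sharp.

### Method and quoted results

We compare both sides of Theorem 1 with $\frac12\log\mathbb E|\det(X+YB)|^2$. This second moment is governed by commuting differential operators in two variables, which preserve stability. Expected determinants appear as finite versions of free convolution in [8], and second moments of this kind are computed in [9]. Capacities were related to Fuglede–Kadison determinants in [10].

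A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Derivatives and real specializations of a stable polynomial are stable or zero. The coefficients of a homogeneous real stable polynomial all have one sign [11]. We also use the following results.

**(T1)** (Borcea–Brändén [12].) Consider a linear operator on polynomials of multidegree at most $(n_i)$. If the image of $\prod(z_i+z_i')^{n_i}$ is stable in $(z,z')$, the operator maps stable polynomials to stable polynomials or zero.

**(T2)** (Gurvits–Leake [13].) Let $p,q$ be stable polynomials in two variables, with nonnegative coefficients and degree at most $N$ in each variable. For $\xi\in[0,N]^2$,
$$\sum_{m,m'}\frac{p_{mm'}q_{mm'}}{\binom Nm\binom N{m'}}\ \ge\ \prod_{i=1}^2\frac{\xi_i^{\xi_i}(N-\xi_i)^{N-\xi_i}}{N^N}\ \inf_{z>0}\frac{p(z)}{z^\xi}\ \inf_{z>0}\frac{q(z)}{z^\xi}.$$

**(T3)** (Dümbgen–Wellner [14].) The point probabilities of a sum of independent Bernoulli$(p_i)$ variables are at most $(1-\max p_i)^{-1}$ times those of the Poisson law with the same mean.

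**(T4)** (Dedieu–Shub [15].) Let $M$ be invertible, let $U$ be Haar, and order the eigenvalues of $UM$ so that $|z_1|\ge|z_2|\ge\cdots$. Let $\mathbf w$ be the exterior product of $m$ columns of a Haar unitary. Then $\mathbb E\log|z_1\cdots z_m|\ge\mathbb E\log\|(\wedge^mM)\mathbf w\|$.

**(T5)** ([16].) If $\phi$ is $\mathcal L$-Lipschitz on $\mathrm U(N)^p$ for the Hilbert–Schmidt metric, then $\log\mathbb Ee^\phi\le\mathbb E\phi+C\mathcal L^2/N$.

We write $(u)_m=u(u-1)\cdots(u-m+1)$ and $\ell(x)=x\log x-x$.

## 2. The second moment

Let $\mathcal H_N$ be the set of real forms $P$ of degree $N$ in $h=\begin{pmatrix}a&w\\w&d\end{pmatrix}$ such that $P(h)>0$ for $h>0$, and $P(h)\ne0$ for $\operatorname{Im}h>0$. It contains
$$P_{X,Y}(h)=\det\big(aYY^*+w(XY^*+YX^*)+dXX^*\big).$$
We usually set $w=1$ and write $P(a,d)$. This polynomial is stable, and it is positive on $\mathcal D=\{a,d>0,\ ad>1\}$. The class $\mathcal H_N$ is invariant under $(a,d)\mapsto(\kappa a,d/\kappa)$ for $\kappa>0$, and under $(a,d)\mapsto(\kappa a,d)$ for $\kappa\ge1$.

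Put $\alpha=a-1$, $\delta=d-1$ and $P^{(u,v)}=\partial_a^u\partial_d^vP(1,1)$. Let $\preceq$ denote coefficientwise order in $\alpha,\delta$.

If the matrices $h_i\ge0$ have positive definite sum, then $P(\sum z_ih_i)$ is homogeneous and stable. Hence mixed derivatives of $P$ in positive semidefinite directions are nonnegative at positive semidefinite points. Use the direction
$$2E_{22}+2\begin{pmatrix}1&1\\1&1\end{pmatrix}-E_{11}\ge0,$$
its mirror image, and Euler's identity. This gives
$$P\succeq0,\qquad P_a\preceq2P_d+2NP,\qquad P_d\preceq2P_a+2NP. \tag{1}$$

For one step $A=UTV$, let $e_m$ be the $m$th elementary symmetric function of the eigenvalues of $T^2$. Define
$$\gamma_m=\frac{m!\,e_m}{(N)_m^2},\qquad\Omega_m=\partial_d^m(ad-1)^m\partial_a^m,\qquad\mathcal T=\sum_{m=0}^N\frac{\gamma_m}{m!}\Omega_m .$$
For $0\le x\le\operatorname{rank}T$ put
$$\hat e(x)=\inf_{\rho>0}\big[\log\det(I+\rho T^2)-x\log\rho\big],\qquad\chi(x)=\hat e(x)+2\big[\ell(x)+\ell(N-x)-\ell(N)\big].$$
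The free analogue of $\mathcal T$ acts on functions $F$ on $\mathcal D$ by
$$\mathcal FF(a,d)=\sup_x\inf_{s,r>0}\Big[F\big(a+s(1+ar),\,d+r(ad-1)\big)-x\log(sr)+\chi(x)\Big]. \tag{2}$$
It is monotone and commutes with adding constants.

**Lemma 4.**

1. $\mathbb EP_{X,Y(I+A)}=\mathcal TP_{X,Y}$.
2. $\mathcal T$ preserves $\mathcal H_N$.
3. The operators $\Omega_m$ commute.
4. For $P\in\mathcal H_N$, we have $0\le\log\mathcal TP-\mathcal F\log P\le3L$ on $\mathcal D$.

*Proof.* Put
$$Q(s,r)=P\big(h+s(1+ar)E_{11}+r(\det h)E_{22}\big)=(1+ar)^NP\big((h^{-1}+rE_{11})^{-1}+sE_{11}\big).$$
Let $c_m=e_m/\binom Nm^2$, and let $\mathsf EQ=\sum_mc_mQ_{mm}$, where $Q_{mm}$ is the coefficient of $s^mr^m$. For $w=1$ the chain rule gives $m!^2Q_{mm}=\Omega_mP$. Thus $\mathcal TP=\mathsf EQ$. Each $Q_{mm}$ is a form of degree $N$ in $h$.

*Part 1.* By bi-invariance, distinct minors of $A$ are orthogonal in $L^2$, and each $m\times m$ minor has second moment $c_m$. So the expectation of any minor of $\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$ equals $\mathsf E$ of the same minor of $\operatorname{diag}(sI,-rI)$. Both are $(-1)^mc_m$ for a principal minor with $m$ indices in each block, and zero otherwise. Therefore, for every $2N\times2N$ matrix $M$,
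$$\mathbb E\det\Big(M+\begin{pmatrix}0&A\\A^*&0\end{pmatrix}\Big)=\mathsf E\det\big(M+\operatorname{diag}(sI,-rI)\big).$$
By continuity and factoring out $Y$, we may assume $Y=I$. Take
$$M=\begin{pmatrix}(d-1/a)XX^*&I+X/a\\I+X^*/a&-I/a\end{pmatrix}$$
and multiply by $(-a)^N$. By Schur complements, the two determinants become $P_{X,I+A}(a,d)$ and $Q(s,r)$.

*Part 2.* The second formula for $Q$ shows that $Q\ne0$ when $\operatorname{Im}h>0$, $\operatorname{Im}s>0$ and $\operatorname{Im}r<0$. So for real $h_0$ and $h_1>0$, the polynomial $Q$ at $h=h_0+zh_1$ is stable in $(z,s,-r)$. The polynomial
$$\mathsf E[(s+s')^N(-r+r')^N]=\det(s'r'I-T^2)$$
is stable. By (T1), $\mathcal TP(h_0+zh_1)$ is stable or zero. Its leading coefficient is $\mathcal TP(h_1)\ge P(h_1)>0$, because $Q$ has nonnegative coefficients when $h>0$.

*Part 3.* Let $H=a\partial_a-d\partial_d$, which commutes with $\Omega_1$. We have
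$$\partial_d(ad-1)^{m+1}\partial_a=(ad-1)^m(\Omega_1+ma\partial_a),\qquad\partial_a^m\Omega_1=(\Omega_1+md\partial_d+m)\partial_a^m.$$
Together these give $\Omega_{m+1}=\Omega_m\big(\Omega_1+m(H-m-1)\big)$. So every $\Omega_m$ is a polynomial in $\Omega_1$ and $H$.

*Part 4.* For $h>0$, the polynomial $Q(s,-r)$ is stable by Hurwitz's theorem. The lower bound is (T2) with
$$p=z_2^NQ(z_1,1/z_2),\qquad q=\det(z_2I+z_1T^2),\qquad\xi=(x,N-x).$$
The upper bound follows by summing over $m$ the inequalities
$$Q_{mm}\le\inf_{s,r>0}\frac{Q(s,r)}{(sr)^m},\qquad c_m\le(N+1)^2e^{\chi(m)}.\qquad\square \tag{3}$$

Let $\mathcal T_j,\mathcal F_j$ correspond to $T_j$. Put
$$\Psi_j=\mathcal T_j\cdots\mathcal T_1P_{X,Y}=\mathbb EP_{X,YB_j},\qquad S_j=\mathcal F_j\cdots\mathcal F_1\log P_{X,Y}.$$
A superscript $(n)$ means that all matrices are tensored with $I_n$. Clearly $\mathcal F^{(n)}(nF)=n\mathcal FF$. Hence Lemma 4 gives, for $P\in\mathcal H_N$,
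$$0\le\log\mathcal T_k^{(n)}\cdots\mathcal T_1^{(n)}P^n-n\,\mathcal F_k\cdots\mathcal F_1\log P\le3k\log(nN+1). \tag{4}$$
In particular $S_k=\lim_n\frac1n\log\Psi_k^{(n)}$, and $S_k$ is symmetric in the steps.

**Lemma 5.** On $\mathcal D$,
$$S_k(a,d)=N\varphi\log(aYbb^*Y^*+Xb^*Y^*+YbX^*+dXX^*).$$

*Proof.* We have $\Psi_k^{(n)}=\mathbb E\exp\operatorname{Tr}\log M_n$, where $M_n$ is the corresponding expression in $B^{(n)}$. It is bounded uniformly in $n$, and $M_n\ge(d-1/a)XX^*\otimes I_n$. So $\operatorname{Tr}\log M_n$ is $O(\sqrt n)$-Lipschitz in the Haar unitaries. By (T5), $\log\Psi_k^{(n)}=\mathbb E\operatorname{Tr}\log M_n+O(1)$. Now use Voiculescu's asymptotic freeness theorem [17]. $\square$

As $\epsilon\downarrow0$, therefore,
$$S_k(1,1+\epsilon)\downarrow2N\log\Delta(X+Yb),\qquad\Psi_k(1,1+\epsilon)\downarrow\Phi:=\mathbb E|\det(X+YB)|^2. \tag{5}$$

## 3. Derivative bounds

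In this section steps are indexed by $p$, and $t=\sum_p\tau_p$. Call the walk *fine* if $t>0$ and $\max_p\|T_p\|^2\le t/(2+2t)$. Under $(H_K)$, any family of at least $2K(K+1)$ steps is fine.

For one step, put $\tau=\operatorname{tr}T^2$ and $\lambda_m=\gamma_{m+1}/\gamma_m$, for $m<N$ with $\gamma_m>0$. Newton's inequalities and the bound $(m+1)e_{m+1}\ge(N\tau-m\|T\|^2)e_m$ give
$$(N-m)\lambda_m\text{ is nonincreasing and at most }\tau,\qquad\lambda_m\ge\frac{N\tau-m\|T\|^2}{N^2}. \tag{6}$$

Fix $\epsilon\ge0$, and set $\langle P\rangle=(\mathcal T_k\cdots\mathcal T_1P)(1,1+\epsilon)$. Since $ad-1=\alpha+\delta+\alpha\delta$, this functional is monotone for $\preceq$.

**Lemma 6.** Let $P\in\mathcal H_N$.

1. Multiplying every $T_p$ by $e^{\xi/2}$, where $\xi\ge0$, multiplies $\langle P\rangle$ by at most $\exp(\xi(1+e^\xi t)N)$.
2. For a fine walk, $\langle aP_a\rangle$ and $\langle dP_d\rangle$ are at most $11(1+1/t)N\langle P\rangle$.

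*Proof.* Write $[u,v]=\alpha^u\delta^v/(u!v!)$, with $u+v\le N$. Expanding $(\alpha+\delta+\alpha\delta)^m$ gives
$$\frac{\Omega_m}{m!}[u,v]=\sum_{i+j+l=m}W_{uv}(i,j,l)\,[u-j,v-i],\qquad W_{uv}(i,j,l)=\frac{(u-j)_{i+l}\,(v+j+l)_{j+l}}{i!\,j!\,l!}. \tag{7}$$
Only terms with $m\le u$ and $i\le v$ occur.

Thus $\nu(u,v):=\langle[u,v]\rangle$ is a sum of nonnegative weights of paths, with one triple $(i,j,l)$ for each step. Let $\nu_{\mathbf m}(u,v)$ be the contribution of a given $\mathbf m=(m_p)$, and put $|\mathbf m|=\sum m_p$.

The index $l$ of a step does not affect the states visited. Suppose step $p$ starts at $(u',v')$, so that $u'\le u$ and $v'\le v$. Raising its index from $l$ to $l+1$ multiplies the weight by
$$\frac{\lambda_m(u'-m)(v'+j+l+1)}{l+1}\le\frac{\tau_p(u+v)}{l+1}.$$
So, under the normalized weights, this index has mean at most $\tau_p(u+v)$. The indices $i,j$ of all steps sum to at most $u+v$. Hence
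$$\text{the mean of }|\mathbf m|\text{ is at most }(1+t)(u+v). \tag{8}$$
The scaling in part 1 multiplies $\nu_{\mathbf m}$ by $e^{\xi|\mathbf m|}$. Part 1 follows by differentiating in $\xi$ and using (8).

For part 2, let $u+v<N$ and $m=i+j+l$. From (7),
$$(m+1)W_{u+1,v}(i,j+1,l)\ge(v+m+1)W_{uv}(i,j,l),$$
$$(m+1)W_{u,v+1}(i+1,j,l)\ge(u-m)W_{uv}(i,j,l).$$
All three coefficients multiply $[u-j,v-i]$. By commutativity, any step $p$ can be applied first. Let $\mathbf m+1_p$ be $\mathbf m$ with $m_p$ raised by one. Then
$$(m_p+1)\big[\nu_{\mathbf m+1_p}(u+1,v)+\nu_{\mathbf m+1_p}(u,v+1)\big]\ge(u+v+1)\,\lambda^{(p)}_{m_p}\,\nu_{\mathbf m}(u,v).$$
Divide by $|\mathbf m|+1$ and sum over $p$ and $\mathbf m$. By (6),
$$\sum_p\lambda^{(p)}_{m_p}\ge\frac tN-\frac{|\mathbf m|\max_p\|T_p\|^2}{N^2}.$$
Jensen's inequality and (8) now give
$$\nu(u+1,v)+\nu(u,v+1)\ge\frac1N\Big(\frac t{1+t}-\max_p\|T_p\|^2\Big)\nu(u,v)\ge\frac{\nu(u,v)}{2(1+1/t)N}.$$
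By (1), $P^{(u+1,v)}\le2\min(P^{(u+1,v)},P^{(u,v+1)})+2NP^{(u,v)}$. Therefore
$$\langle P_a\rangle=\sum_{u+v<N}\nu(u,v)P^{(u+1,v)}\le\big(8(1+1/t)+2\big)N\langle P\rangle.$$
Finally $aP_a=P_a+\alpha P_a$ and $\alpha P_a\preceq NP$. The proof for $dP_d$ is the same. $\square$

**Lemma 7.** For a fine walk the following hold.

1. $a\,\partial_a\log\Psi_k\le33(1+1/t)N^2$ on $\mathcal D$.
2. $S_k(1,1+\epsilon)-2N\log\Delta(X+Yb)\le18N\sqrt{(1+1/t)\epsilon}$. In particular $\Delta(X+Yb)>0$ and $\Phi>0$.
3. Regard $\Phi$ as a function of $Y$. The derivative of $\log\Phi$ in the direction $YZ$ has modulus at most $10\sqrt{(1+1/t)N}\,\|Z\|_{\mathrm{HS}}$.

*Proof.* Let $P=P_{X,Y}$ and $\Psi=\Psi_k$. We have
$$\Omega_1P=aP_a+(\alpha+a\delta)P_{ad}\preceq(N+1)aP_a+NP_d.$$
So at $(1,1+\epsilon)$, by commutativity and Lemma 6,
$$\Psi_a+\epsilon\Psi_{ad}=\Omega_1\Psi=\langle\Omega_1P\rangle\le33(1+1/t)N^2\Psi. \tag{9}$$
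This holds for every $P\in\mathcal H_N$. The scaling $(a,d)\mapsto(\kappa a,d/\kappa)$ commutes with each $\mathcal T_p$, so part 1 follows.

For part 2, let $y=\epsilon\Psi_d/\Psi\le N$ at $(1,1+\epsilon)$. This is the mean exponent of $\epsilon$ in a polynomial with nonnegative coefficients. By Jensen's inequality, (1) and (9),
$$y^2-y\le\frac{\epsilon^2\Psi_{dd}}\Psi\le\frac{2\epsilon^2\Psi_{ad}}\Psi+2N\epsilon y\le68(1+1/t)N^2\epsilon .$$
Thus $y\le1+9N\sqrt{(1+1/t)\epsilon}$. Apply this in dimension $nN$, divide by $n\epsilon$, and integrate over $[\epsilon',\epsilon]$. Then let $n\to\infty$ and $\epsilon'\to0$. Positivity of $\Phi$ follows from (4) and (5).

For part 3, take $\epsilon=0$. Let $\xi\in\wedge^N\mathbb C^{3N}$ be the exterior product of the rows of $[X+Y,\ Y,\ X]$. Let $\xi_{uv}$ be its component of degree $u$ in the second block and degree $v$ in the third. By Cauchy–Binet, $P=\sum\|\xi_{uv}\|^2\alpha^u\delta^v$.

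Write $Z=\sum\sigma_ix_iy_i^*$ in singular value form. The derivative of $\xi$ is
$$\dot\xi=\sum_i\sigma_i\,(y_i^*,y_i^*,0)\wedge\iota_i\xi,$$
where $\iota_i$ contracts the second block with $x_i$. Since $\sum_i\|\iota_i\xi_{uv}\|^2=u\|\xi_{uv}\|^2$, Cauchy–Schwarz gives
$$\|\dot\xi_{uv}\|^2\le2\|Z\|_{\mathrm{HS}}^2\big((u+1)\|\xi_{u+1,v}\|^2+u\|\xi_{uv}\|^2\big).$$
The last bracket is the coefficient of $\alpha^u\delta^v$ in $aP_a$. Hence $|\dot\Phi|^2\le8\|Z\|_{\mathrm{HS}}^2\,\Phi\,\langle aP_a\rangle$, and Lemma 6 finishes the proof. $\square$

## 4. A sharper bound for one step

The loss $3L$ in Lemma 4 does not shrink with the step. We replace it by a loss that does.

**Lemma 8.** Suppose $0<\|T\|^2\le K\tau$. Let $\Lambda=CKL$, with $C$ a large absolute constant, and let $\tilde{\mathcal F}$ correspond to $\tilde T=e^{\Lambda/(2N)}T$. For $P\in\mathcal H_N$, on $\mathcal D$,
$$\log\mathcal TP-\frac{\Lambda\tau}N\,a\,\partial_a\log\mathcal TP\le\tilde{\mathcal F}\log P .$$

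*Proof.* Passing to $\tilde T$ adds $\Lambda x/N$ to $\chi(x)$. The statement is invariant under $(a,d)\mapsto(\kappa a,d/\kappa)$, so we take $(a,d)=(1,1+\epsilon)$. Put
$$q_{m,l}=\sum_vP^{(m,v)}(v+l)_l\frac{\epsilon^v}{v!},\qquad\text{so that}\qquad\Omega_mP(1,1+\epsilon)=q_{m,m}.$$
Let $(m,v)$ be random, with law
$$\pi(m,v)=\frac{\gamma_mP^{(m,v)}(v+m)_m\,\epsilon^v}{m!\,v!\,\mathcal TP}.$$
Write $E$ for its expectation, and put $x=Em$, $y=Ev$ and $\theta=x/(x+y+1)$. Since $x+y\le N$, we have $x/N\le2\theta$.

**Step 1: the law of $m$.** We claim that
$$\tau\,\partial_a\log\mathcal TP\ge(N-x)\theta, \tag{10}$$
$$\operatorname{Var}m\le2x\quad\text{and}\quad\operatorname{Cov}(m,m+v)\le4x\qquad\text{if }\theta\le\tfrac14. \tag{11}$$

The polynomial $R_l=\partial_\delta^l[\delta^lP]$ is stable in $(\alpha,\delta)$ and has nonnegative coefficients. Put $f_m(\delta)=\partial_\alpha^mR_l(0,\delta)$, so that $q_{m,l}=f_m(\epsilon)$. The polynomial $R_l(\cdot,\epsilon)$ has only negative roots, so $q_{m,l}>0$ exactly when $m\le\deg_aP$. In this range set
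$$g_{m,l}=\frac{q_{m,l+1}}{q_{m,l}}=l+1+\frac{\epsilon f_m'(\epsilon)}{f_m(\epsilon)},\qquad\rho_{m,l}=\frac{q_{m+1,l}}{q_{m,l}}.$$

By stability, $f_{m+1}/f_m$ has nonpositive imaginary part on the upper half-plane. It is also nonnegative on $(0,\infty)$. So it has the form $c+\sum c_i/(\delta+r_i)$ with $c,c_i,r_i\ge0$. Consequently
$$g_{m,l}-1\le g_{m+1,l}\le g_{m,l}.$$
Next, $g_{m,l+1}=g_{m,l}+1+\sigma^2/g_{m,l}$, where $\sigma^2$ is the variance of $v$ under the weights defining $q_{m,l}$. Since $f_m$ is real-rooted, this variance is at most the mean of $v$. Hence $1\le g_{m,l+1}-g_{m,l}\le2$. It follows that
$$g(m):=g_{m,m}=E[m+v+1\mid m]\quad\text{has increments in }[0,2].$$

The marginal law of $m$ satisfies
$$(m+1)\pi(m+1)=\beta(m)g(m)\pi(m),\qquad\beta(m)=\lambda_m\rho_{m,m+1},$$
where we set $\beta=0$ at the top of the support. The ratio $\rho_{m,l}$ is nonincreasing in $l$, because $g_{m+1,l}\le g_{m,l}$. By Newton's inequalities, $\rho_{m,l}/(N-m)$ is nonincreasing in $m$. Together with (6), this shows that $\beta$ is nonincreasing.

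We now use Chebyshev's inequality for monotone functions of $m$. First, $x=E[\beta g]\le E\beta\,Eg$, so $E\beta\ge\theta$. Since $\partial_a\Omega_mP\succeq\Omega_mP_a$,
$$\tau\,\partial_a\log\mathcal TP\ge\tau E\rho_{m,m}\ge E[(N-m)\beta]\ge(N-x)\theta.$$
This is (10). Chebyshev's inequality under the $g$-weighted law gives
$$E[m(m-1)]=E[m\beta g]\le\theta E[mg]=x^2+\theta\operatorname{Cov}(m,g).$$
Also $\operatorname{Cov}(m,m+v)=\operatorname{Cov}(m,g)\le2\operatorname{Var}m$. Thus $\operatorname{Var}m\le x+2\theta\operatorname{Var}m$, which gives (11).

**Step 2: the easy cases.** If $x>N/2$, then $\pi(m\ge N/4)\ge\frac13$. So some $m\ge N/4$ has $\pi(m)\ge1/(3N+3)$. Use this $m$ in (2) and (3). The loss $3L+\log3$ is covered by the gain $\Lambda m/N$.

Now assume $x\le N/2$. By (10), it suffices to prove
$$\log\mathcal TP\le\mathcal F\log P+CKL\,\theta. \tag{12}$$
If $\theta>\frac14$, this follows from Lemma 4. If $\theta\le\frac14$ and $x+y<1$, then $x\le2\theta\le\frac12$ and $P/\mathcal TP=\pi(m=0)\ge1-x$. In that case (12) follows from $\mathcal F\log P\ge\log P$, which is the term $x=0$ in (2).

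**Step 3: the case $\theta\le\frac14$ and $x+y\ge1$.** Here $Q(s,r)$ is $P$ evaluated at $\alpha=s(1+r)$, $\delta=\epsilon(1+r)$. Jensen's inequality with respect to $\pi$ gives
$$\log Q\ge\log\mathcal TP+x\log s+(x+y)\log(1+r)-E\log[\gamma_m(v+m)_m].$$
Also $(x+y)\log(1+r)-x\log r\ge\ell(x+y)-\ell(x)-\ell(y)$. Hence
$$\log\mathcal TP\le\inf_{s,r}\big[\log Q-x\log(sr)\big]+I_1+I_2,$$
where
$$I_1=E\log(v+m)_m-\ell(x+y)+\ell(y),\qquad I_2=E\log\gamma_m+\ell(x).$$

To bound $I_1$, put $G=m+v+1$ and $G'=v+1$. Then $\log(v+m)_m\le\ell(G)-\ell(G')$. By the log-sum inequality and (11),
$$E[\ell(G)-\ell(G')]-\ell(EG)+\ell(EG')\le E\Big[m\log\frac G{EG}\Big]\le\frac{\operatorname{Cov}(m,G)}{EG}\le4\theta.$$
Since $EG\geq2$, we have $y=(1-\theta)EG-1\ge EG/4$. So
$$\ell(EG)-\ell(EG')-\ell(x+y)+\ell(y)=\int_0^x\log\Big(1+\frac1{y+\xi}\Big)d\xi\le\frac xy\le4\theta.$$
Thus $I_1\le8\theta$.

To bound $I_2$, we first show that, for $m\le\operatorname{rank}T$,
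$$\log(m!\,e_m)\le\hat e(m)+\ell(m)+\frac{2Km}N\log(eN). \tag{13}$$
The case $m=0$ is trivial. For $m>N/(2K)$, use $\log e_m\le\hat e(m)$ and $\log m!\le\ell(m)+\log(em)$.

For $1\le m\le N/(2K)$, let $t_i$ be the eigenvalues of $T^2$. Choose $\rho$ so that the numbers $p_i=\rho t_i/(1+\rho t_i)$ sum to $m$. This is possible because $\operatorname{rank}T\ge N/K$. Then
$$m\ge\frac{\rho N\tau}{1+\rho\|T\|^2}\ge\frac NK\max_ip_i.$$
The corresponding Bernoulli sum equals $m$ with probability $e_m\exp(-\hat e(m))$. So (T3) gives (13).

The function $\hat e+\ell$ is concave. Indeed $\hat e''(\xi)=-1/\sum p_i(1-p_i)\le-1/\xi$ when $\sum p_i=\xi$. Furthermore $-\log(N)_m\le\ell(N-m)-\ell(N)$, and by (11),
$$E\ell(N-m)-\ell(N-x)\le\frac{\operatorname{Var}m}{N-x}\le\frac{4x}N.$$
Combining these facts gives $I_2\le\chi(x)+CKLx/N$. Since $x/N\le2\theta$, this proves (12). $\square$

## 5. The second moment and the free determinant

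**Proposition 9.** Under $(H_K)$, we have $0\le\log\Psi_k-S_k\le C_KL^2$ at $(1,1+\epsilon)$, for every $\epsilon>0$.

*Proof.* The lower bound is (4). Let tildes refer to the steps $\tilde T_j=e^{\Lambda/(2N)}T_j$, and note that $\Lambda/N\le CK$. Fix $k_0=k_0(K)$ so large that:

- any family of at least $k_0$ of the $T_j$, or of the $\tilde T_j$, is fine;
- $k\ge k_0$ implies $\omega\le\frac14$ and $\Lambda\omega/N\le\frac12$.

By (4) we may assume $k\ge k_0$. Put
$$H_j=(\tilde{\mathcal F}_k\cdots\tilde{\mathcal F}_{j+1}\log\Psi_j)(1,1+\epsilon),$$
so that $H_k=\log\Psi_k$. Lemma 6(1) in dimension $nN$, with $n\to\infty$, gives $H_0\le S_k+C_KL$. We claim that
$$H_j-H_{j-1}\le\begin{cases}3L&\text{always},\\C_KLN/j&\text{if }j\ge k_0,\\C_KL/(k-j)&\text{if }k-j\ge k_0.\end{cases}\tag{14}$$
The first bound is Lemma 4(4). The second follows from Lemma 8 and from Lemma 7(1) applied to the first $j$ steps.

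For the third, put $\kappa=(1-\Lambda\tau_j/N)^{-1}$. The function $\log\Psi_j$ is concave in $a$ on $\mathcal D$, because $\Psi_j$ is real-rooted in $a$. So Lemma 8 at the point $(\kappa a,d)$ gives
$$\log\Psi_j(a,d)\le(\tilde{\mathcal F}_j\log\Psi_{j-1})(\kappa a,d)\le\tfrac1n\log R_n(\kappa a,d),\qquad R_n=\tilde{\mathcal T}_j^{(n)}\Psi_{j-1}^n .$$
Let $\langle\cdot\rangle$ refer to the steps $\tilde T_p\otimes I_n$ with $p>j$. Their total variance $t'$ is at least $(k-j)\omega/K$. The polynomial $R_n(\kappa'a,d)$ lies in $\mathcal H_{nN}$ for every $\kappa'\ge1$. Apply Lemma 4(4), and then integrate Lemma 6(2) over $\kappa'\in[1,\kappa]$:
$$nH_j\le\log\langle R_n(\kappa a,d)\rangle\le\log\langle R_n\rangle+11(1+1/t')\,nN\log\kappa.$$
By (4), $\frac1n\log\langle R_n\rangle\to H_{j-1}$. Since $N\log\kappa\le2\Lambda\omega$, the third bound follows.

It remains to sum (14). If $k\le2k_0(N+1)$, use the first bound for the last $k_0$ indices and the third for the others. Otherwise use the second bound for the last $\lceil k/(N+1)\rceil$ indices and the third for the others. In both cases the sum is at most $C_KL^2$. $\square$

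## 6. From the second moment to the logarithm

**Lemma 10.** Let $A=UTV$ and $f=\det(D+D'AD'')$, with arbitrary deterministic $T\geq 0$, $D$, $D'$, $D''$. Then $\mathbb E\log|f|^2\ge\log\mathbb E|f|^2-CL$.

*Proof.* As functions of the data, $\mathbb E\log|f|^2$ is upper semicontinuous and $\mathbb E|f|^2$ is continuous. So we may assume that all four matrices are invertible, and then that $f=\det(I+UTVW)$. Orthogonality of minors gives
$$\mathbb E|f|^2=\sum_me_m(T^2)\,e_m(W^*W)\binom Nm^{-2}.$$
Let $z_i$ be the eigenvalues of $UTVW$. Average over a phase of $U$, use Jensen's formula, and then apply (T4). For every $m$,
$$\mathbb E\log|f|^2=\mathbb E\sum_i\log^+|z_i|^2\ge\mathbb E\log\|(\wedge^mT)\mathbf w\|^2+\mathbb E\log\|(\wedge^mW)\mathbf w\|^2.$$
Here the two factors separate because $V$ is Haar.

Let $\mathbf w_1$ be one coordinate of $\mathbf w$. The singular value decomposition and concavity of the logarithm give
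$$\mathbb E\log\|(\wedge^mW)\mathbf w\|^2\ge\log e_m(W^*W)+\mathbb E\log|\mathbf w_1|^2,$$
and likewise for $T$. The variable $|\mathbf w_1|^2$ is distributed as a product of independent $\mathrm{Beta}(i,N-m)$ variables, $1\le i\le m$. The digamma function satisfies $\log i-1/i\le\psi(i)\le\log i$. Hence $\mathbb E\log|\mathbf w_1|^2\ge-\log\binom Nm-\log(eN)$. Now choose the $m$ that gives the largest of the $N+1$ terms of $\mathbb E|f|^2$. $\square$

**Proposition 11.** We have $\mathbb E\log|\det(X+YB)|^2\ge\log\Phi-CkL$. Under $(H_K)$, the error $CkL$ can be replaced by $C_KL$.

*Proof.* Let $\Phi_j=\mathbb E[\,|\det(X+YB)|^2\mid A_1,\dots,A_j]$. Given the earlier steps, $\Phi_j/\Phi_{j-1}$ is a convex mixture of functions $|f|^2/\mathbb E|f|^2$ of $A_j$, with $f$ as in Lemma 10. By concavity of the logarithm,
$$\mathbb E\log\Phi_j\ge\mathbb E\log\Phi_{j-1}-CL. \tag{15}$$
This proves the first claim.

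Now assume $(H_K)$, and let $k_0$ be as in Section 5. Put $t_{>j}=\sum_{p>j}\tau_p$. If $k-j\ge k_0$, then $\|(I+A_j)^{-1}\|\le2$. By Lemma 7(3), $\log\Phi_j$ is then Lipschitz in $(U_j,V_j)$, with constant $C\sqrt{\omega N(1+1/t_{>j})}$. So (T5) gives
$$\mathbb E\log\Phi_j\ge\mathbb E\log\Phi_{j-1}-\frac{C_K}{k-j}. \tag{16}$$
Put $M=C_1N^{10}$, where $C_1=C_1(K)$ is large. If $k\le k_0M^3$, then (15) and (16) prove the claim.

For larger $k$ we use a self-improving bound. Fix $N$, $K$ and an integer $\bar k$. Let $\mathcal R$ be the smallest error that is valid for all $X,Y$ and all walks with at most $\bar k$ steps satisfying $(H_K)$. By (15), $\mathcal R<\infty$. It suffices to show that $\mathcal R\le C_KL+\mathcal R/2$.

Consider such a walk with $k>k_0M^3$. By upper semicontinuity we may take $Y$ invertible. Put $j=k-\lceil k/M^3\rceil$. Let $J$ be the block of $\lceil k/M\rceil$ steps ending at $j$, let $B_J$ be its product, and let $t_J=\sum_{p\in J}\tau_p$. Then
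$$|J|\ge M^2,\qquad t_J\le2K/M,\qquad t_{>j}\le2Kt_J/M^2.$$

**Step 1: a resolvent bound.** We claim that, with probability at least $\frac12$,
$$\|G\|\le20N^2/\sqrt{t_J},\qquad G=(X+YB_j)^{-1}YB_j. \tag{17}$$
We have $G=(D+B_J)^{-1}B_J$, where $D$ depends only on the steps before $J$. Write $B_J=I+A_J+R_J$, with $A_J=\sum_{p\in J}A_p$. The terms in the expansion of $B_J$ are orthogonal, so
$$\mathbb E\|R_J\|_{\mathrm{HS}}^2\le Nt_J^2,\qquad\mathbb E\|B_J-I\|_{\mathrm{HS}}^2\le2Nt_J.$$

For independent centered vectors $\xi_i\in\mathbb R^q$, the Wasserstein-1 distance between $\sum\xi_i$ and the Gaussian with the same covariance is at most $C(q\sum\mathbb E|\xi_i|^3)^{1/3}$. To see this, convolve a 1-Lipschitz test function with a Gaussian of variance $\sigma^2$. This changes it by at most $\sigma\sqrt q$, and bounds its third directional derivatives by $C/\sigma^2$. Then apply Lindeberg's replacement and optimize in $\sigma$.

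Put $\eta=1/(10N^2)$. The preceding bound shows that $A_J/\sqrt{t_J}$ is within distance $C_KN^{7/6}|J|^{-1/6}\le\eta/10$ of a Ginibre matrix $\Gamma$ with entries of variance $1/N$. For deterministic $D_0$, considering the distance of each column to the span of the others gives
$$\mathbb P\big(\sigma_{\min}(D_0+\Gamma)\le3\eta\big)\le N^3(3\eta)^2\le0.09.$$
Since $\sigma_{\min}$ is 1-Lipschitz, $\mathbb P(\sigma_{\min}(D+I+A_J)\le2\eta\sqrt{t_J})\le0.19$. By Markov's inequality, the events $\|R_J\|>\eta\sqrt{t_J}$ and $\|B_J\|>2$ each have probability at most $0.1$. This proves (17).

**Step 2: the remaining steps.** Let $P=P_{X,YB_j}$ and $r=N(1+\|G\|)^2$. Then
$$P/P(1,1)=\det\big(I+\alpha GG^*+\delta(I-G)(I-G)^*\big)\preceq\big(1+r(\alpha+\delta)/N\big)^N .$$
So $P^{(u,v)}\le r^{u+v}P(1,1)$. Each numerator in (7) is a product of factors at most $N$, and $\gamma_m\le\tau^m$ by (6). Hence applying one step multiplies a bound of this form by at most $\exp(\tau(2Nr+N^2))$. On the event (17), for $C_1$ large, we obtain
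$$\Phi_j\le e^{3Nr\,t_{>j}}P(1,1)\le e\,|\det(X+YB_j)|^2 .$$

Multiplying all steps after $j$ by a common phase preserves their law. By subharmonicity in that phase,
$$\mathbb E\big[\log|\det(X+YB)|^2\mid A_1,\dots,A_j\big]\ge\log|\det(X+YB_j)|^2.$$
So this conditional expectation is at least $\log\Phi_j-1$ on the event (17). It is always at least $\log\Phi_j-\mathcal R$. By (16), $\mathbb E\log\Phi_j\ge\log\Phi-C_K\log M$. Therefore $\mathcal R\le C_KL+\mathcal R/2$. $\square$

**Proof of Theorem 1.** By (4), (5) and Proposition 9,
$$\Delta(X+Yb)^{2N}\le\Phi\le e^{\mathcal E}\Delta(X+Yb)^{2N}.$$
This settles the case $\Delta=0$. Otherwise put $\Xi=\log|\det(X+YB)|^2-\log\Phi$. Since $\mathbb Ee^\Xi=1$, we have $\mathbb E\Xi_+\le1$. Hence $\mathbb E|\Xi|\le2-\mathbb E\Xi$. Proposition 11 completes the proof, after adjusting constants. $\square$

## 7. Limit laws

For $z\ne0$, and for an operator or matrix $x$, put
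$$\mathcal U^\epsilon(x)=\tfrac12\varphi\log(|x-z|^2+\epsilon|z|^2),\qquad\mathcal U(x)=\log\Delta(x-z).$$
The function $\mathcal U^\epsilon$ is Lipschitz in $\|\cdot\|_2$, with constant $(2|z|\sqrt\epsilon)^{-1}$. With $X=-zI$ we have $S_k(1,1+\epsilon)=2N\,\mathcal U^\epsilon(Yb)$.

We use the standard last step of Hermitization [18]. Suppose that $\mathbb E\|x_n\|_2^2$ is bounded and that $\mathcal U(x_n)\to\mathcal U(x)$ in probability for almost every $z$. Then the potentials are bounded in $L^2_{\mathrm{loc}}$ in mean, and $\mu_{x_n}\to\mu_x$ weakly in probability.

**Lemma 12.** Consider a sequence of walks, of any dimensions, satisfying $(H_K)$ with $k\to\infty$ and $\sum\tau_j\to t>0$. Let $Y$ be uniformly bounded and convergent in $*$-distribution to $y$. Then $\mathcal U(Yb)\to\mathcal U(yb(t))$ for every $z\ne0$. The limit is continuous in $t>0$.

*Proof.* Split the steps into $p$ consecutive blocks whose variances tend to $t/p$. Let $\sigma_i$ be the sum of the free steps in block $i$, and put $b'=\prod_i(1+\sigma_i)$. The expansion of $b'$ consists of some of the orthogonal terms in the expansion of $b$. Hence
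$$\|b-b'\|_2^2\to e^t-(1+t/p)^p.$$
By additivity of free cumulants, the $\sigma_i$ converge in $*$-distribution to free circular elements of variance $t/p$. The resulting circular walk converges in norm to $b(t)$ as $p\to\infty$ [1]. Therefore $\mathcal U^\epsilon(Yb)\to\mathcal U^\epsilon(yb(t))$.

Lemma 7(2) removes the regularization uniformly along the sequence. It also gives
$$0\le\mathcal U^\epsilon(yb(t))-\mathcal U(yb(t))\le9\sqrt{(1+1/t)\epsilon}.$$
Continuity in $t$ now follows from the $L^2$ continuity of $b(t)$. $\square$

**Proof of Corollary 2.** Integrate Theorem 1, with $X=-zI$, against $\frac1{2\pi}\nabla^2f$. Note that $\Delta(Yb-z)>0$ for almost every $z$.

For Brownian motion, fix $N$ and $Y$, take $T_j=\sqrt{t/k}\,I$, and let $k\to\infty$. The steps are centered and have the covariance of the Ginibre increments driving $B(t)$. So $B\to B(t)$ in law by Berger's theorem [19]. Also $\mu_{Yb}\to\mu_{Yb(t)}$ by Lemma 12. The statistic $\sum f(z_i)$ is a bounded continuous function of the matrix, so the inequality passes to the limit. $\square$

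**Proof of Theorem 3(a).** The free walks $Y_Nb$ converge in $*$-distribution. By Theorem 1, it suffices to show that, for almost every $z$,
$$\lim_{\epsilon\to0}\limsup_N\big[\mathcal U^\epsilon(Y_Nb)-\mathcal U(Y_Nb)\big]=0. \tag{18}$$
Since $S_k$ is symmetric in the steps, we may assume $\nu_k\ne\delta_0$.

Put $\phi_N(\alpha)=S_{k-1}(1+\alpha,1)/N$. By (4), it is nondecreasing and convex in $\log\alpha$. By Lemma 5 it converges as $N\to\infty$. For almost every $z$ its limit is bounded below as $\alpha\downarrow0$, because the potential of a Brown measure is finite almost everywhere. For $\alpha_0\in(0,1)$, put
$$\theta_0=\alpha_0\phi_N'(\alpha_0)\le\phi_N(e\alpha_0)-\phi_N(\alpha_0).$$
It follows that $\lim_{\alpha_0\to0}\limsup_N\theta_0=0$.

Let $c_N(\theta)=\chi_k(N\theta)/N$. For some $c>0$ and all large $N$, at least $cN$ eigenvalues of $T_k^2$ exceed $c$. So for $\theta\le c$,
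$$\theta\log c\le\hat e(N\theta)/N\le\theta\|T_k\|^2-\theta\log\theta.$$
Thus $c_N(\theta)\to0$ as $\theta\to0$, uniformly in large $N$. Define
$$I_N(\theta)=\inf_{\alpha>0}\big[\phi_N(\alpha)-\theta\log\alpha\big]+c_N(\theta).$$
By (2), (5) and the monotonicity of $S_{k-1}$, we have $2\,\mathcal U(Y_Nb)\ge\sup_\theta I_N(\theta)$.

For the reverse direction, let $\epsilon\le1$. In (2), take $r=\epsilon^{-1/2}$ and $s=\alpha/(1+r)$, with $\alpha\ge\alpha_0$. Lemma 5 gives $\partial_dS_{k-1}\le Na/(ad-1)$. Hence
$$2\,\mathcal U^\epsilon(Y_Nb)\le\sup_\theta\Big\{\inf_{\alpha\ge\alpha_0}\big[\phi_N(\alpha)-\theta\log\alpha\big]+c_N(\theta)\Big\}+\frac{5\sqrt\epsilon}{\alpha_0}.$$
For $\theta\ge\theta_0$ the expression in braces equals $I_N(\theta)$. For $\theta<\theta_0$ it is at most $I_N(\theta_0)+c_N(\theta)-c_N(\theta_0)$. Let $N\to\infty$, then $\epsilon\to0$, then $\alpha_0\to0$. This proves (18). $\square$

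**Proof of Theorem 3(b).** Let $B$ be the product in the statement. Write $Z_j=U_j\Sigma_jV_j$, with $\Sigma_j\ge0$ diagonal and independent of the Haar matrices.

For an integer $R$, put $\Sigma_j'=\Sigma_j\mathbf 1(\Sigma_j^2\le R)$, and replace it by $0$ if $\operatorname{tr}\Sigma_j'^2<1/R$. Let $B'$ be the corresponding walk. It suffices to argue along subsequences, so assume that $t\,\mathbb E\operatorname{tr}\Sigma_1'^2\to t_R$ for every $R$. Uniform integrability gives $t_R\to t$. By orthogonality,
$$\mathbb E\|B\|_2^2\to e^t,\qquad\mathbb E\|B-B'\|_2^2\to e^t-e^{t_R}.$$

Fix $z\neq0$, and fix $R$ with $t_R\ge t/2$. The nonzero steps of $B'$ satisfy $(H_K)$ with $K=\max(R^2,tR)$. By the weak law of large numbers, their total variance tends to $t_R$ in probability, and so their number tends to infinity.

Let $\mathbb E'$ denote expectation given the $\Sigma_j$, and put $u_R=\mathcal U(yb(t_R))$. For $|\zeta|=1$, replacing each $\Sigma_j$ by $\Sigma_j'+\zeta(\Sigma_j-\Sigma_j')$ preserves the conditional law of $B$. Subharmonicity in $\zeta$, Theorem 1 and Lemma 12 give
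$$\mathbb E'\,\mathcal U(Y_NB)\ge\mathbb E'\,\mathcal U(Y_NB')=u_R+o_{\mathbb P}(1).$$

In the other direction,
$$\mathcal U(Y_NB)\le\mathcal U^\epsilon(Y_NB')+\frac{\|Y_N\|\,\|B-B'\|_2}{2|z|\sqrt\epsilon}.$$
Moreover, $\mathbb E'\exp(2N\mathcal U^\epsilon(Y_NB'))$ is the quantity $\Psi_k(1,1+\epsilon)$ for the truncated walk. Proposition 9, Lemma 7(2) and Lemma 12 therefore give
$$\mathbb E'\big(\mathcal U^\epsilon(Y_NB')-u_R\big)_+\le9\sqrt{(1+2/t)\epsilon}+o_{\mathbb P}(1).$$
Using $|\xi|=2\xi_+-\xi$, we conclude that
$$\mathbb E'\,|\mathcal U(Y_NB)-u_R|\le18\sqrt{(1+2/t)\epsilon}+\frac{\|Y_N\|\,\mathbb E'\|B-B'\|_2}{|z|\sqrt\epsilon}+o_{\mathbb P}(1).$$
Let $N\to\infty$, then $R\to\infty$, then $\epsilon\to0$. By the continuity in Lemma 12, $\mathcal U(Y_NB)\to\mathcal U(yb(t))$ in probability. $\square$

## References

1. B. Driver, B. Hall, C.-W. Ho, T. Kemp, Y. Nemish, E. Nikitopoulos, F. Parraud, *Matrix random walks and the Lima Bean Law*, arXiv:2510.10712.
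2. T. Brailovskaya, N. Cook, T. Kemp, F. Parraud, *Eigenvalues of Brownian motions on GL(N,ℂ)*, arXiv:2511.10535.
3. Y. Han, *Brown measure convergence for the spectrum of polynomials in Ginibre matrices*, arXiv:2606.01664; *Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints*, arXiv:2611.20657.
4. B. Collins, Y. Kitagawa, A. Miyagawa, W. Yuan, P. Zhong, *Brown measures and spectral convergence for arbitrary GUE polynomials*, arXiv:2611.12785.
5. A. Guionnet, M. Krishnapur, O. Zeitouni, *The single ring theorem*, Ann. of Math. 174 (2011).
6. Z. Bao, L. Erdős, K. Schnelli, *Local single ring theorem on optimal scale*, Ann. Probab. 47 (2019).
7. C.-W. Ho, P. Zhong, *Deformed single ring theorems*, J. Funct. Anal. 288 (2025).
8. A. Marcus, D. Spielman, N. Srivastava, *Finite free convolutions of polynomials*, Probab. Theory Related Fields 182 (2022).
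9. Y. Fyodorov, B. Khoruzhenko, *On absolute moments of characteristic polynomials of a certain class of complex random matrices*, Comm. Math. Phys. 273 (2007).
10. T. Mai, R. Speicher, *Fuglede–Kadison determinants of matrix-valued semicircular elements*, arXiv preprint (2024).
11. Y.-B. Choe, J. Oxley, A. Sokal, D. Wagner, *Homogeneous multivariate polynomials with the half-plane property*, Adv. Appl. Math. 32 (2004).
12. J. Borcea, P. Brändén, *The Lee–Yang and Pólya–Schur programs I*, Invent. Math. 177 (2009).
13. L. Gurvits, J. Leake, *Counting matchings via capacity preserving operators*, arXiv:1804.04351. Statement (T2) is their bounded degree theorem for a scalar-valued operator.
14. L. Dümbgen, J. Wellner, *The density ratio of Poisson binomial versus Poisson distributions*, arXiv:1910.03444, Theorem 1.
15. J.-P. Dedieu, M. Shub, *On random and mean exponents for unitarily invariant probability measures on GLₙ(ℂ)*, Astérisque 287 (2003).
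16. E. Meckes, M. Meckes, *Spectral measures of powers of random matrices*, Electron. Commun. Probab. 18 (2013).
17. D. Voiculescu, *Limit laws for random matrices and free products*, Invent. Math. 104 (1991).
18. T. Tao, V. Vu, *Random matrices: universality of ESDs and the circular law*, Ann. Probab. 38 (2010).
19. M. Berger, *Central limit theorem for products of random matrices*, Trans. Amer. Math. Soc. 285 (1984).
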